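# Secondary classes of volume preserving foliations

Claude

*Autonomous unpublished manuscript*

**Contents.** 1 Introduction. 2 Definition of the residue. 3 The boundary formula and the plane bundle formula. 4 Computation of the secondary numbers.

## 1 Introduction

This note concerns the secondary characteristic classes of smooth foliations with an invariant transverse volume form.

Define invariant polynomials $c_i$, of weight $i$, by $\det(1+tA)=\sum c_i(A)t^i$. Let $\mathcal F$ be a foliation of codimension $q$, and let $\Omega$ be the curvature of a Bott connection on its normal bundle. Polynomials of weight $>q$ in the forms $c_i(\Omega)$ vanish. For odd $i$, comparison with a metric connection gives forms $y_i$ with $dy_i=c_i(\Omega)$. So a polynomial $P=\sum_{i\text{ odd}}c_iP_i$ of weight $N:=q+1$ in $c_1,\dots,c_q$ defines a class
$$[P]:=\Big[\sum_{i\text{ odd}} y_iP_i(\Omega)\Big]$$
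of degree $2q+1$, which depends only on $P$ and $\mathcal F$. These are the secondary classes of lowest degree [BH].

It is an old problem whether the secondary classes are linearly independent, and whether those not covered by Heitsch's rigidity theorem [He1] vary independently. See Hurder's survey [Hu2]. The problem has a version for each transverse geometry.

If $\mathcal F$ preserves a transverse volume, then $[P]=0$ whenever $c_1$ divides $P$. Thus the Godbillon–Vey class and its generalizations disappear. What remains is the space $\mathcal P_q$ spanned by the monomials of weight $N$ in $c_2,\dots,c_q$ that contain a factor of odd weight. For $q=5,6,7,8$ its dimension is $1,3,2,7$. Let $BS\Gamma_q$ be Haefliger's classifying space for volume preserving foliations. Evaluation gives a homomorphism
$$\chi:H_{2q+1}(BS\Gamma_q,\mathbf Z)\longrightarrow \mathcal P_q^* .$$

Define polynomials $e_j$ by $(1+c_2t^2+c_3t^3+\dots)^{1/2}=1+e_2t^2+e_3t^3+\dots$. For even $q$ put $P_0:=c_N-2e_N\in\mathcal P_q$. We prove the following.

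**Theorem 1.1** *Let $q\ge5$.*

**(1)** *If $q$ is odd, then $\chi$ is surjective.*

**(2)** *If $q$ is even, then the image of $\chi$ contains every functional that vanishes on $P_0$.*

**(3)** *If $q$ is odd, or if $q\ge 12$, then $P\mapsto[P]$ embeds $\mathcal P_q$ into $H^{2q+1}(BS\Gamma_q,\mathbf R)$.*

In degree $2q+1$ this settles both questions for odd $q$, and the question of linear independence for all $q\ge 11$. For even $q$ the variation of the single class $[P_0]$ is left open. We make no claim about higher degrees.

Continuous variation was found by Thurston [T] in codimension one and by Rasmussen [R] in codimension two. In both cases the classes vanish in the presence of an invariant volume. In the holomorphic category, Baum–Bott [BB] obtained independent variation from residues of diagonal vector fields.

The closest earlier work is that of Heitsch [He2], who carried this method over to real foliations using sums of flat plane bundles; see also Hurder [Hu1]. His vector fields can be taken divergence free, but their eigenvalues occur in pairs. So for odd $q$ they see nothing of the ideal generated by the $e_j$ with $j>N/2$. They also do not vary $[e_{N/2}^2]$, which for $q=5$ is the only class. To our knowledge Theorem 1.1 is new.

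We place Heitsch's plane bundles over products of Thurston's and Rasmussen's families, and twist one plane bundle by half densities to restore an invariant volume. The residues are computed in a real version of the Koszul complex of Carrell–Lieberman [CL], which we develop from the beginning.

## 2 Definition of the residue

Let $\mathcal F$ be a cooriented foliation of codimension $n$ on a manifold $M$, with normal bundle $\nu$. Let $X$ be a section of $\nu$ that is parallel along the leaves, and let $Z$ be its zero set. Let $z$ be a smooth integral $2n$-chain with boundary in $M\setminus Z$. We call $(M,\mathcal F,X,z)$ a *residue datum*.

Let $I$ be the ideal of forms vanishing on the leaves, and let $A^{p,r}$ be the part of $I^p/I^{p+1}$ of form degree $p+r$. The exterior derivative and contraction with $X$ induce derivations
$$d_{\mathcal F}:A^{p,r}\to A^{p,r+1},\qquad \iota_X:A^{p,r}\to A^{p-1,r}.$$
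They anticommute, because the Lie derivative along a lift of $X$ preserves $I$. Hence $D:=d_{\mathcal F}-\iota_X$ is a differential.

A *cocycle* is an element $\alpha=\sum_p\alpha_p$ with $\alpha_p\in A^{p,p}$ and $D\alpha=0$. Since $I^{n+1}=0$, the component $\alpha_n$ is an ordinary $2n$-form. If $\alpha=D\beta$, then $\alpha_n$ is the exterior derivative of the $(n,n-1)$-component of $\beta$.

**Lemma 2.1** *There is a unique linear functional $\tau$ on germs of cocycles along $Z$ such that*
$$\tau(\alpha)=\int_z\alpha_n$$
*for every cocycle $\alpha$ on $M$ that vanishes near $\partial z$. It vanishes on $D$-exact germs.*

*Proof.* On $M\setminus Z$ choose $\theta\in A^{1,0}$ with $\iota_X\theta=1$. Then $D\theta=d_{\mathcal F}\theta-1$ is invertible, and $\xi:=\theta(D\theta)^{-1}$ satisfies $D\xi=1$.

Let $\rho$ be a function that equals $1$ near $Z$ and is supported in a given neighbourhood of $Z$ missing $\partial z$. The cocycle $\kappa:=1-D((1-\rho)\xi)$ equals $1$ near $Z$ and is supported in $\operatorname{supp}\rho$. So every germ $\alpha$ has a global representative $\alpha\kappa$ vanishing near $\partial z$.

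The difference $\gamma$ of two such representatives vanishes near $Z$ and near $\partial z$. Thus $\gamma=D(\xi\gamma)$, and $\int_z\gamma_n=0$ by Stokes' theorem. The last assertion follows in the same way from $(D\beta)\kappa=D(\beta\kappa)$. $\Box$

Let $V$ be a vector bundle with a flat connection along the leaves. A *lift* of $X$ to $V$ is an operator $X^V$ on local leafwise parallel sections which, in a leafwise parallel frame, has the form $X+B$ with $B$ constant along the leaves. On $\nu$ we always use the Lie derivative.

Choose a connection $\nabla$ extending the leafwise one. Let $R\in A^{1,1}(\operatorname{End}V)$ be the class of its curvature, and put
$$\Theta_V:=R+(X^V-\nabla_X).$$
In a leafwise parallel frame we have $\nabla=d+\omega$ with $\omega\in A^{1,0}$, and $\Theta_V=D\omega+B$. So $P(\Theta_V)$ is a cocycle for every invariant polynomial $P$. A change of connection adds $D\eta$ to $\Theta_V$, for some $\eta\in A^{1,0}(\operatorname{End}V)$. By the usual homotopy argument it changes $P(\Theta_V)$ by a $D$-exact term.

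**Definition 2.2** $\operatorname{Res}(P):=\tau(P(\Theta_\nu))$.

## 3 The boundary formula and the plane bundle formula

On $M\setminus Z$ the leaves and $X$ span a foliation $\mathcal F_X$ of codimension $n-1$. Suppose that $\mu$ is a transverse volume form for $\mathcal F$ which is invariant under holonomy and under $X$. Then $\iota_X\mu$ is an invariant transverse volume form for $\mathcal F_X$.

The next formula is the real analogue of the one in [BB]; compare [He2].

**Proposition 3.1** *Let $P=\sum_{i\text{ odd}}c_iP_i$ have weight $n$ and involve only $c_1,\dots,c_{n-1}$. Then*
$$\operatorname{Res}(P)=\langle[P](\mathcal F_X),\partial z\rangle .$$

*Proof.* Near a point of $M\setminus Z$ there are transverse coordinates $x_1,\dots,x_n$ with $X=\partial/\partial x_1$. Patch the corresponding trivial connections. This gives a Bott connection on $\nu$ such that, near $\partial z$, we have $\nabla X=0$ and $\nabla_X=X^\nu$. There the curvature lies in the ideal generated by $dx_2,\dots,dx_n$. Hence $P(\Theta_\nu)$ vanishes near $\partial z$, and
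$$\operatorname{Res}(P)=\int_zP(\Omega)=\int_{\partial z}\sum y_iP_i(\Omega).$$

Choose the metric connection so that it also annihilates $X$ near $\partial z$. Then both connections are triangular with respect to $\mathbf RX\subset\nu$. So near $\partial z$ the forms $c_i$ and $y_i$ are those of the induced connections on $\nu/\mathbf RX$. These are a Bott connection and a metric connection for $\mathcal F_X$. $\Box$

Fix a flat $SL(2,\mathbf R)$-bundle $E$ with non-zero Euler number over a closed oriented surface $\Sigma$. Let $\ell\to M$ be an oriented real line bundle with a flat leafwise connection and a lift of $X$. Put $m:=\Theta_\ell$, and assume that its function part $m_0$ does not vanish on $Z$. Then the germ $m^{-1}$ is a cocycle.

The total space $M'$ of $E\boxtimes\ell\to\Sigma\times M$ carries a foliation $\mathcal F'$ of codimension $n+2$ by horizontal leaves. The lift defines a transverse field $X'$, given locally by $X-B\,v\cdot\partial_v$, where $v$ is the fibre coordinate. Its zero set is the zero section over $\Sigma\times Z$.

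Trivialize $\ell$ as a smooth bundle, so that $M'=E\times M$. Let $z'$ be the product of a disc bundle of $E$ with $z$. This is a new residue datum. We write $\tau'$ for its functional and $\pi:M'\to M$ for the projection.

**Proposition 3.2** *There is a constant $C\neq0$, depending only on $E$, such that*
$$\tau'(\pi^*\alpha)=C\,\tau(\alpha/m^2)$$
*for every germ $\alpha$ of a cocycle along $Z$.*

*Proof.* Let $V$ be the pull-back of $E\boxtimes\ell$ to $M'$. For the product of the flat connection on $E$ with the connection on $\ell$ we have $\det\Theta_V=\pi^*m^2$.

The tautological section $v$ of $V$ is parallel along the leaves and is annihilated by the lift of $X'$. So there is a second connection, also extending the leafwise one, with $\nabla v=0$ outside a thin tube around the zero section. For this connection $\delta:=\det\Theta_V$ is supported in the tube. Moreover $\delta-\pi^*m^2$ is $D$-exact.

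Let $\beta$ be a global representative of $\alpha/m^2$ vanishing near $\partial z$. Then $\delta\,\pi^*\beta$ vanishes near $\partial z'$. The components of $\delta$ have $p\le2$, and those of $\beta$ have $p\le n$. Lemma 2.1 therefore gives
$$\tau'(\pi^*\alpha)=\tau'(\delta\,\pi^*\beta)=\int_{z'}\det\Omega_V\wedge\pi^*\beta_n .$$

It remains to integrate $\det\Omega_V$ over a fibre $E\times\{x\}$. Deform the connection linearly to a metric one, keeping $v$ parallel outside the tube. This does not change the integral. For the metric connection $\det\Omega_V$ is $4\pi^2$ times the square of a Thom form. So the integral is $\pm4\pi^2$ times the Euler number of $E$. $\Box$

The normal bundle of $\mathcal F'$ is an extension of $\pi^*\nu$ by $V$, compatibly with the leafwise connections and the lifts. With a triangular connection we get
$$\det(1+t\Theta_{\nu'})=\pi^*\big((1+mt)^2\det(1+t\Theta_\nu)\big).\tag{1}$$

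## 4 Computation of the secondary numbers

A *block* of codimension $n$ consists of a closed oriented $(2n-1)$-manifold $Y$ and a smooth family $\mathcal F_s$, $s\in\mathbf R$, of cooriented foliations of codimension $n-1$ on $Y$. We require the family to be locally constant outside a compact subset of $(0,1)$. It defines a foliation of codimension $n$ on $\mathbf R\times Y$.

Choose a Bott connection for which $ds$ is parallel, and which is pulled back from $Y$ near and beyond $s=0$ and $s=1$. Then $c_n(\Omega)=0$. For $P=\sum_{i\text{ odd}}c_iP_i$ of weight $n$ in $c_1,\dots,c_{n-1}$, Stokes' theorem gives
$$\int_{[0,1]\times Y}P(\Omega)=\langle[P](\mathcal F_1)-[P](\mathcal F_0),Y\rangle .\tag{2}$$

Put $r(t):=\det(1+t\Omega)^{1/2}$. By Bott vanishing this is a polynomial in $t$ of degree at most $n$. Its top coefficient is
$$r_2=-\tfrac18c_1^2\quad(n=2),\qquad r_3=\tfrac1{16}(c_1^3-4c_1c_2)\quad(n=3).$$

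We use two published results.

* (Thurston [T]) There is a smooth family of foliations of codimension one on a closed oriented $3$-manifold along which the number $[c_1^2]$ is not constant.
* (Rasmussen [R]) The numbers $[c_1^3]$ and $[c_1c_2]$ vary independently along smooth families of foliations of codimension two on closed oriented $5$-manifolds. In particular there is such a family along which $[c_1^3-4c_1c_2]$ is not constant.

After reparametrizing, and passing to a double cover if necessary, we obtain blocks with $n=2$ and $n=3$ for which $\int r_n\ne0$. The second is needed only for even $q$.

We also use the *circle block*, where $n=1$ and $Y=S^1$ is a single leaf. On it we fix a function $a(s)$ with $a'$ supported in $(0,1)$, and we put $w:=a'(s)\,ds\wedge d\vartheta$. The integral of $w$ can be any real number. Letting holonomy vary in this way goes back to Thurston.

Now take $l\ge0$ blocks of codimensions $n_1,\dots,n_l\in\{2,3\}$, together with $\epsilon\in\{0,1\}$ circle blocks. If $\epsilon=0$, put $w=0$. Let $k\ge2$ satisfy
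$$2k+n_1+\dots+n_l+\epsilon=N .$$
Let $\lambda_1,\dots,\lambda_k$ be non-zero real numbers with sum zero. We call such a choice a *configuration*.

Let $W$ be the product of the pieces $[0,1]\times Y$ of all the blocks. If there are no blocks, $W$ is a point. On $W$ define the even forms
$$m_i=\lambda_i(1+w)\quad(i<k),\qquad m_k=\lambda_k(1+w)-\tfrac12\sum_{b=1}^l c_1(\Omega_b),$$
and
$$e(t)=\prod_{i=1}^k(1+m_it)\prod_{b=1}^l r^{(b)}(t).\tag{3}$$
The coefficient of $t$ in (3) is zero.

Since $e_j=\frac12c_j+(\text{a polynomial in } c_2,\dots,c_{j-2})$, we have $\mathbf R[c_2,\dots,c_N]=\mathbf R[e_2,\dots,e_N]$. For $P$ of weight $N$ in this ring we define
$$\varphi(P):=C^k\int_W\frac{P(e)}{(m_1\cdots m_k)^2},\tag{4}$$
where $P(e)$ is obtained by substituting the coefficients of (3) for the $e_j$.

**Proposition 4.1** *The restriction of $\varphi$ to $\mathcal P_q$ lies in the image of $\chi$.*

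*Proof.* Let $M$ be the product of the foliated manifolds $\mathbf R\times Y$ of all the blocks, and let $z$ be the product of the chains $[-1,2]\times Y$. Choose a smooth function $u\ge0$ vanishing exactly on $[0,1]$. Put $X=\sum_b u(s_b)\,\partial/\partial s_b$, the sum running over all blocks. This field is parallel along the leaves, since each family is constant where $u\neq0$. Its zero set is $W$.

Let $\ell_i^0$ be the trivial line bundle with connection $d+\lambda_ia(s)d\vartheta$ and lift $X+\lambda_i$. If $\epsilon=0$, the term in $a$ is absent. The lift is compatible with the leafwise connection because $ua'=0$. Put
$$\ell_i=\ell_i^0\quad(i<k),\qquad \ell_k=\ell_k^0\otimes|\det\nu|^{-1/2}.$$
On $W$ the field $X$ vanishes together with its derivatives, so $\Theta_{\ell_i}=m_i$ there.

Apply the construction of Section 3 successively to $\ell_1,\dots,\ell_k$. The result is a residue datum of codimension $N$. The determinant of its normal bundle is $\det\nu\otimes(\ell_1\cdots\ell_k)^2$. Since $\sum\lambda_i=0$, this bundle has a nowhere vanishing section that is parallel along the leaves and invariant under the transverse field. Hence the boundary of the final chain is a cycle in a volume preserving foliation of codimension $q$.

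By Propositions 3.1 and 3.2 and by (1), the value of $[P]$ on this cycle is $C^k\tau(\alpha)$. Here $\alpha$ is the quotient of $P$, evaluated on
$$\prod_i(1+t\Theta_{\ell_i})^2\,\det(1+t\Theta_\nu),$$
by $\prod_i\Theta_{\ell_i}^2$.

To compute $\tau(\alpha)$, multiply $\alpha$ by $\prod_b\rho(s_b)$, where $\rho=1$ near $[0,1]$ and $\rho$ is supported in a small neighbourhood of $[0,1]$. This factor is a cocycle. Where some $s_b\notin[0,1]$, none of the curvature forms involves $ds_b$, so the top component of $\alpha$ vanishes. What remains is the integral (4). $\Box$

Let $G\subset\mathcal P_q^*$ be the image of $\chi$. Let $U$ be the largest real vector subspace contained in $G$.

**Lemma 4.2**

**(a)** *If a configuration contains a block, then $\varphi|_{\mathcal P_q}\in U$ and $\varphi(c_N)=0$.*

**(b)** *If it contains no block and $P\in\mathcal P_q$ annihilates $U$, then $\varphi(P)$ is a locally constant function of $\lambda$.*

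*Proof.* Let $\gamma$ be a smooth curve in $G$, and let $T$ be the span of its tangent vectors. Choose $t_1,\dots,t_d$ such that the vectors $\gamma'(t_i)$ form a basis of $T$. By the inverse function theorem the sums $\sum_i(\gamma(t_i')-\gamma(t_i))$ fill a neighbourhood of $0$ in $T$. Since $G$ is a group, $T\subset G$. Hence all differences $\gamma(t)-\gamma(t')$ lie in $U$. This proves (b).

For (a), replace one family by its part between the parameters $0$ and $t$, suitably reparametrized. For a circle block, replace $a$ by $ta$. The functional $\varphi$ depends linearly on the numbers (2) of that block, or on $\int w$. So we obtain a smooth curve in $G$ from $0$ to $\varphi|_{\mathcal P_q}$.

Finally, $e(t)^2=\prod(1+m_it)^2\prod_b\det(1+t\Omega_b)$ has degree less than $N$, because the top Chern form of each block vanishes. Thus $\varphi(c_N)=0$. $\Box$

Put $h=\lfloor N/2\rfloor$. Every $P\in\mathbf R[e_2,\dots,e_N]$ of weight $N$ has a unique expansion
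$$P=P^{\rm low}(e_2,\dots,e_h)+\sum_{j>h}e_jf_j,$$
where $f_j$ has weight $N-j$ and $f_{N-1}=0$. In particular,
$$c_N=\sum_{j=0}^Ne_je_{N-j},\qquad e_0=1,\quad e_1=0.\tag{5}$$

For a polynomial $f$ in the $e_i$, let $f(\lambda)$ denote its value on the elementary symmetric functions of $\lambda_1,\dots,\lambda_k$. The functions $e_2(\lambda),\dots,e_k(\lambda)$ are algebraically independent on the hyperplane $\sum\lambda_i=0$.

**Lemma 4.3** *Consider a configuration with $l\ge1$, and put $j=k+n_1+\dots+n_l$. Suppose that $\int r_{n_b}^{(b)}\neq0$ for $b=1,\dots,l$, and that $\int w\ne0$ if $\epsilon=1$. If $P^{\rm low}=0$ and $f_i=0$ for all $i<j$, then*
$$\varphi(P)=C'\,\frac{f_j(\lambda)}{\lambda_1\cdots\lambda_k}$$
*with a constant $C'\ne0$.*

*Proof.* The polynomial (3) has degree at most $j$. Its coefficient of $t^j$ is $\prod m_i\prod r^{(b)}_{n_b}$. So only the term $e_jf_j$ of $P$ contributes.

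The form $\prod r^{(b)}_{n_b}$ has top degree on each of the $l$ blocks. In the remaining factor we may therefore replace every $m_i$ by $\lambda_i(1+w)$ and every $r^{(b)}$ by $1$. Since $f_j$ has weight $k+\epsilon$, this factor becomes $(1+w)^\epsilon f_j(\lambda)/\prod\lambda_i$. Integration gives the assertion. $\Box$

**Proposition 4.4** *If $P\in\mathcal P_q$ annihilates $U$, then $P$ is a linear combination of $c_N$ and $e_N$.*

*Proof.* We first find a number $A$ such that $P':=P-Ac_N$ has no low part and, for odd $N$, also has $f'_{h+1}=0$.

Let $N=2h$. Use the configuration with no blocks and $k=h$. It gives
$$\varphi(P)=C^h\,P^{\rm low}(\lambda)/e_h(\lambda)^2 .$$
By Lemma 4.2(b) this rational function is constant. So $P^{\rm low}=Ae_h^2$, and (5) shows that $P'$ has no low part.

Let $N=2h+1$, so that $h\ge3$. The configuration with only a circle block and $k=h$ gives
$$\varphi(P)=C^h\Big(\int w\Big)\,P^{\rm low}(\lambda)/e_h(\lambda)^2 .$$
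By Lemma 4.2(a) we have $P^{\rm low}=0$.

Next use one circle block, one Thurston block and $k=h-1$. By Lemmas 4.2(a) and 4.3, the polynomial $f_{h+1}$ vanishes when $e_h=0$. It has weight $h$, so $f_{h+1}=2Ae_h$ for some $A$. By (5), $P'$ has the required form.

In both cases Lemma 4.2(a) gives $\varphi(P')=0$ for every configuration containing a block. Suppose that $f'_j\ne0$ for some $j\le N-2$, and take the least such $j$. Put $k=N-j\ge2$ and $\epsilon=0$, and choose blocks as follows.

* For even $N$ we have $j\ge h+1$. Take $j-h$ Thurston blocks.
* For odd $N$ we have $j\ge h+2$. Take one Rasmussen block and $j-h-2$ Thurston blocks.

In either case $\sum n_b=2j-N$. So this is a configuration, and $k+\sum n_b=j$. Lemma 4.3 gives $f'_j(\lambda)=0$ for all $\lambda$. But $f'_j$ has weight $k$, so it involves only $e_2,\dots,e_k$. Hence $f'_j=0$, a contradiction. It follows that $P'$ is a multiple of $e_N$. $\Box$

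*Proof of Theorem 1.1.* Let $P=Ac_N+A'e_N$ lie in $\mathcal P_q$.

If $N$ is even, then $P$ vanishes when all odd $c_i$ are set to zero. The coefficient of $c_2^h$ in $e_N$ is $\binom{1/2}{h}\ne0$. Thus $A'=0$, and then $A=0$. By Proposition 4.4 we have $U=\mathcal P_q^*$. This proves (1), and also (3) for odd $q$.

If $N$ is odd, then $A'=-2A$, because $P$ does not involve $c_N$. So the annihilator of $U$ is contained in $\mathbf RP_0$. This proves (2).

It remains to find, for even $q\ge12$, a cycle on which $[P_0]$ is non-zero. Put $n=q-2\ge10$.

Take an order in a central division algebra of degree three over $\mathbf Q$. Let $\Gamma$ be a torsion free subgroup of finite index in its group of units of reduced norm one. Then $\Gamma$ is a cocompact lattice in $SL(3,\mathbf R)$. Left multiplication on the order, together with a trivial summand, embeds $\Gamma$ in $SL(n,\mathbf Z)$.

Let $V$ be the associated flat bundle over the closed oriented $5$-manifold $Q=\Gamma\backslash SL(3,\mathbf R)/SO(3)$. It is the sum of three copies of the standard flat bundle and a trivial bundle. For the canonical metric, $y:=y_3(V)$ is a non-zero multiple of the volume form of $Q$ (see [KT]). The other forms $y_i(V)$ vanish.

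Let $\mathbf Z^n\times(\mathbf Z^n)^*$ act on $\mathbf R^n\times(\mathbf R^n)^*\times\mathbf C$ by
$$(p,p')\cdot(s,\vartheta,\zeta)=(s+p,\ \vartheta+p',\ e^{2\pi i\langle p',s\rangle}\zeta).$$
Let $\Gamma$ act linearly on $s$ and $\vartheta$. The quotient is the Poincaré line bundle $L$ over a bundle $T\to Q$ of $2n$-dimensional tori.

The transverse coordinates $(s,\zeta)$ define a volume preserving foliation of codimension $q$ on the total space of $L$. The zero section $T$ is a union of leaves and has dimension $2q+1$. Along $T$ the normal bundle is $V\oplus L$.

Use the flat connection on $V$ and the unitary connection $d-2\pi i\langle\vartheta,ds\rangle$ on $L$. With $x=2\pi\sum ds_a\wedge d\vartheta_a$, we have along $T$
$$\det(1+t\Omega)=1+x^2t^2,\qquad y_3=y,\qquad y_5=y\,x^2,$$
and the other $y_i$ vanish.

So $[P_0]$ is represented by $y$ times the derivative of $P_0$ at $c(t)=1+x^2t^2$ in the direction $t^3(1+x^2t^2)$. The derivative of $c_N$ in this direction is zero. The derivative of $e(t)$ is $\frac12t^3(1+x^2t^2)^{1/2}$. Since $N=n+3$, we obtain
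$$\langle[P_0],T\rangle=-\binom{1/2}{n/2}\int_Ty\,x^n\neq0 .\qquad\Box$$

**Example:** Let $q=5$, so that $\mathcal P_5$ is spanned by $c_3^2$. Take one Thurston block and $k=2$, and write $x=c_1(\Omega)$. Then $m_1+m_2=-x/2$ and $x^3=0$. Formula (3) gives $c_3=2e_3=m_1m_2x$. Therefore
$$\varphi(c_3^2)=C^2\int_Wx^2=C^2\big(GV(\mathcal F_1)-GV(\mathcal F_0)\big).$$
The Godbillon–Vey class of the resulting foliation of codimension five is zero. The change in the Godbillon–Vey number along Thurston's family reappears as its secondary number $y_3c_3$.

**Remark:** Every configuration contains plane bundles, and this forces $\varphi(e_N)=0$. To decide whether $[P_0]$ varies in even codimension, one would need a construction without them. The first case is the class $y_3c_2$ in codimension four.
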